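\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ZP}{{\mathbb Z}_+}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\XF}{{\mathbb X}_{\mathrm F}}
\newcommand{\DF}{{\mathbb D}_{\mathrm F}}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}
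\newcommand{\bbar}{{\overline\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\as}{\ \text{a.s.}}
\newcommand{\ind}[1]{{\mathbf 1}\{#1\}}
\newcommand{\hyp}[1]{\textup{(A$_{#1}$)}}

\title{The strong law for semi-infinite exclusion systems with heterogeneous jump rates and general initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semi-infinite exclusion process on the integers in which every particle has its own left and right jump rates. Menshikov, Popov and Wade proved a strong law of large numbers, and convergence of the gaps, when the particles form a single stable cloud and start almost close-packed. We remove both restrictions. For arbitrary positive rates and an almost close-packed start, we give the speed of every particle and the joint limit law of the gaps. For bounded rates and an arbitrary start, we give an explicit variational formula for the position of every particle, with almost-sure error $o(t)$; no averaging property is assumed of the rates or of the initial configuration. We deduce that the gaps converge in law exactly when all the speeds exist, and characterize this by a condition on the initial positions. The variational formula can fail when the rates grow linearly.
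\end{abstract}

\medskip
\noindent
{\em Key words:} Exclusion process, infinite Jackson network, cloud decomposition, asymptotic speeds, Hopf--Lax formula, domain of attraction.

\medskip
\noindent
{\em AMS Subject Classification:} 60K35 (Primary), 60F15, 60K25, 90B22 (Secondary).

\section{Introduction and main results}

\subsection{Definition of the model}

Infinitely many particles occupy distinct sites of $\Z$, and are labelled from left to right by $\N=\{1,2,\ldots\}$. Particle $k$ tries to step left at rate $a_k$ and right at rate $b_k$, and a step onto an occupied site is cancelled. Menshikov, Popov and Wade~\cite{MPW} found the speed of the particles when the rates hold the whole system together and the initial configuration has finitely many holes. Our purpose is to describe the motion without these two assumptions.

We keep the notation of~\cite{MPW}. The configuration at time $t$ is $X(t)=(X_k(t))_{k\in\N}$, an element of $\bbX:=\{x\in\Z^\N: x_1<x_2<\cdots\}$, and its \emph{gaps} are
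\[ \eta_k(t):=X_{k+1}(t)-X_k(t)-1 . \]
Let $\DF$ be the set of finitely supported elements of $\ZP^\N$, and let $\XF\subset\bbX$ consist of the \emph{finite configurations}, those whose gaps belong to $\DF$. The state $X(0)$ is deterministic unless we say otherwise. Three conditions on the rates will appear.
\begin{description}
\item[\hyp0] $0<a_k<\infty$ and $0<b_k<\infty$ for every $k\in\N$.
\item[\hyp1] $\sum_k 1/a_k=\infty$.
\item[\hyp2] $B:=\sup_k (a_k\vee b_k)<\infty$.
\end{description}
Condition \hyp0 is in force throughout, and \hyp2 implies \hyp1.

The attempts of particle $k$ to step left and right are made at the points of independent Poisson processes $\cA_k$ and $\cB_k$, which we call \emph{clocks}. We show in Section~\ref{sec:jackson} that, among the processes that obey the clocks and the exclusion rule, there is always one with the smallest gaps, and $X$ denotes this process. It coincides with the process of~\cite{MPW} in the two cases in which the latter is defined: under \hyp2, and under \hyp1 with $X(0)\in\XF$.

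\subsection{Clouds, strong law, and examples}

Set $\alpha_0:=1$, $R_0:=0$ and, for $k\in\N$,
\[ \alpha_k:=\frac{a_1\cdots a_k}{b_1\cdots b_k},\qquad r_k:=\frac1{b_k\alpha_k}=\frac1{a_k\alpha_{k-1}},\qquad R_k:=\sum_{j=1}^k r_j,\qquad \beta_k:=\alpha_kR_k . \]
These are the $\alpha_k,\beta_k$ of~\cite{MPW}. Write $R_\infty:=\lim_k R_k$ and $\bbar:=\limsup_k\beta_k$. With the conventions $1/\infty=0$ and $1/0=\infty$, define for $0\le i<j<\infty$
\[ v(i,j):=\frac{\alpha_j^{-1}-\alpha_i^{-1}}{R_j-R_i},\qquad v(i,\infty):=-\frac{\alpha_i^{-1}}{R_\infty-R_i}. \]
Thus $v(i,j)$ is the mean of the drifts $b_l-a_l$, $i<l\le j$, weighted by $r_l$; it involves only the rates of those particles. The two extreme speeds of particle $k$ are
\begin{equation}\label{eq:vpm}
v_k^-:=\max_{0\le i<k}\ \inf_{k\le j\le\infty}v(i,j),\qquad v_k^+:=\max_{0\le i<k}\ \inf_{k\le j<\infty}v(i,j).
\end{equation}
To any real sequence $u=(u_k)_{k\in\N}$ we attach \emph{loads} $\rho=\rho[u]$ by
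\begin{equation}\label{eq:loads}
\rho_0=1,\qquad b_k\rho_k-a_k\rho_{k-1}=u_k\quad(k\in\N),
\end{equation}
and we put $\rho^\pm:=\rho[v^\pm]$.

For loads in $[0,1]$, let $\nu_\rho$ be the product measure on the compact space $\Dbar:=(\ZP\cup\{\infty\})^\N$ given by
\[ \nu_\rho(\eta\ge m)=\rho^m:=\prod_{k}\rho_k^{m_k},\qquad m\in\DF . \]
Coordinate $k$ is geometric if $\rho_k<1$ and infinite if $\rho_k=1$. Convergence in law on $\Dbar$ is denoted by $\Rightarrow$. So $\eta(t)\Rightarrow\nu_\rho$ says that the gaps with $\rho_k=1$ diverge in probability, while the others have a joint product-geometric limit. The former gaps then divide the system into \emph{stable clouds}.

\begin{theorem}[Cloud decomposition]\label{thm:clouds}
Suppose that \hyp0 holds. Then $\rho^\pm_k\in(0,1]$ for all $k$, and the following are true.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X(0)\in\XF$, then
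\begin{equation}\label{eq:minimal}
\lim_{t\to\infty}\frac{X_k(t)}t=v_k^-,\as,\text{ for every }k\in\N,\quad\text{and}\quad\eta(t)\Rightarrow\nu_{\rho^-}.
\end{equation}
\item For any $X(0)\in\bbX$, the limit points of $X_k(t)/t$ lie in $[v_k^-,v_k^+]$, a.s., and those of $\IP(\eta(t)\ge m)$, $m\in\DF$, lie in $[(\rho^-)^m,(\rho^+)^m]$. For some $X(0)\in\bbX$ we have $X_k(t)/t\to v_k^+$, a.s., for every $k$.
\item If \hyp1 holds, then $v_k^-=v_k^+\wedge0$ and $0\vee\sup_kv_k^+=1/\bbar$. Hence, under \hyp1, statement~\eqref{eq:minimal} holds for every $X(0)\in\bbX$ if and only if $\bbar=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Single cloud]\label{rem:single}
Let $v_0:=v(0,\infty)$. By Proposition~1.7 of~\cite{MPW}, the hypothesis $\cV\ne\emptyset$ of that paper means that $v(0,j)>v_0$ for all $j\in\N$. This implies $v(i,\infty)\le v_0$ for all $i$, so $v_k^-\equiv v_0$ and $\rho^-=\alpha+v_0\beta$. In this case part~(i) gives the strong law and the local convergence from finite configurations in Theorems~1.9 and~1.14 of~\cite{MPW}. In general it gives the decomposition anticipated in Remark~1.5 there.
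\end{remark}

Under \hyp2, a particle with $v_k^+\le0$ has speed $v_k^+$ from every initial configuration. Our main result deals with all the other particles, which need not have a speed at all. Put $\beta_{k,j}:=\alpha_j(R_j-R_{k-1})$; this is $\beta_j$ computed for the particles $k,k+1,\ldots$ alone.

\begin{theorem}[Strong law: general configurations]\label{thm:strong}
Suppose that \hyp0 and \hyp2 hold, and let $X(0)\in\bbX$ be arbitrary. If $v_k^+>0$, then $X_k(t)=\Phi_k(t)+o(t)$, a.s., as $t\to\infty$, where
\begin{equation}\label{eq:Phi}
\Phi_k(t):=\inf_{n\ge k}\ \sup_{0\le v<v_k^+}\biggl\{X_n(0)+vt-\sum_{j=k}^{n-1}\frac1{1-v\beta_{k,j}}\biggr\}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:clouds} settles the convergence of the gaps when $\bbar=\infty$, and the next result settles it when $\bbar<\infty$. For $0\le w\le1/\bbar$, define
\[ \rho(w):=\rho[(v_k^+\wedge w)_{k\in\N}],\qquad M_n(w):=\sum_{j<n:\ \rho_j(w)<1}\frac1{1-\rho_j(w)} . \]

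\begin{theorem}[Convergence: general configurations]\label{thm:convergence}
Suppose that \hyp0 and \hyp2 hold, that $\bbar<\infty$, and that $X(0)\in\bbX$. For $w\in[0,1/\bbar]$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X_k(t)/t\to v_k^+\wedge w$, a.s., for every $k\in\N$.
\item $\eta(t)\Rightarrow\nu_{\rho(w)}$.
\item Either $w<1/\bbar$ and $X_n(0)=M_n(w)+o(n)$ as $n\to\infty$, or $w=1/\bbar$ and $X_n(0)\ge M_n(u)-o(n)$ for every $u\in[0,w)$.
\end{enumerate}
Moreover, if $\eta(t)$ has any limit law on $\Dbar$, or if with positive probability $X_k(t)/t$ converges for every $k$, then \textup{(a)--(c)} hold for some $w\in[0,1/\bbar]$.
\end{theorem}

\begin{example}[Homogeneous rates]
If $a_k\equiv a<b\equiv b_k$, then $v_k^+\equiv1/\bbar=b-a$. The gaps converge in law on $\Dbar$ if and only if $n/X_n(0)$ has a limit $\lambda\in[0,1]$, and then every particle has speed $(b-a)(1-\lambda)$.
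\end{example}

Let $Q$ be the \emph{customer random walk}, which steps from $j\ge1$ to $j-1$ and $j+1$ with probabilities proportional to $b_j$ and $a_{j+1}$. It is transient if and only if $R_\infty<\infty$, and positive recurrent if and only if $\sum_kb_k\alpha_k<\infty$ \cite[Lemma~2.5]{MPW}. It is conjectured in~\cite[Remarks~5.2]{MPW} that, under mild conditions, the speed of a single cloud remains $v_0$ for general initial configurations when $Q$ is transient or null recurrent; see also~\cite[Remarks~1.2]{MPWleft}. With Remark~\ref{rem:single}, the next corollary confirms this.

\begin{corollary}\label{cor:conjecture}
Suppose that \hyp0 and \hyp1 hold. If $Q$ is transient, or if $Q$ is null recurrent and $b_k=o(k)$, then~\eqref{eq:minimal} holds for every $X(0)\in\bbX$.
\end{corollary}

Positive recurrence of $Q$ is not enough to make the speed depend on $X(0)$. For $a_k=1$ and $b_k=(1+1/k)^2$, the walk is positive recurrent but $\beta_k\sim k/3$.

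Our last result shows that the growth condition in Corollary~\ref{cor:conjecture} is sharp, and that \hyp2 cannot be replaced by \hyp1 in Theorem~\ref{thm:strong}.

\begin{proposition}[Linear rates]\label{prop:linear}
Let $a_k=k$ and $b_k=k+1$. Then $Q$ is null recurrent, $\cV\neq\emptyset$, $v_k^-\equiv0$ and $v_k^+\equiv1$. There is an $X(0)\in\bbX$ for which $(X_1(t)-\Phi_1(t))/t$ does not tend to $0$ in probability.
\end{proposition}

For unbounded rates with $v^-\ne v^+$ and $X(0)\notin\XF$, a case outside the framework of~\cite{MPW}, we prove only the bounds of Theorem~\ref{thm:clouds}(ii).

\subsection{Discussion and related literature}

Finite systems were decomposed into clouds by Malyshev, Menshikov, Popov and Wade~\cite{MMPW}, building on Goodman and Massey~\cite{GM}. Two sequels to~\cite{MPW} are relevant here. The first~\cite{MPWleft} studies recurrence and escape rates for a single cloud, started from a finite or a stationary configuration. The second~\cite{MPWrandom} finds the clouds for i.i.d.\ random rates, and contains preparatory results on clouds of infinite systems. It allows any initial configuration when $\IE\log(a_1/b_1)\ge0$, and finite ones when $\IE\log(a_1/b_1)<0$. For bounded i.i.d.\ rates with $\IP(a_1\ge b_1)>0$ we have $\bbar=\infty$, a.s., because $a_k\ge b_k$ implies $\beta_k\ge\beta_{k-1}+1/B$. For such rates, Theorem~\ref{thm:clouds} removes the restriction to finite configurations.

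Theorem~\ref{thm:clouds} is the elementary part of this paper. It uses the two truncations of~\cite{MPW,MPWrandom}, together with the observation that the speeds are the slopes of a convex minorant, so that they are given by the max--min formula of isotonic regression. When $v_k^+>0$ the two truncations have different limits, and other methods are needed.

Formula~\eqref{eq:Phi} is of Hopf--Lax type. For \emph{totally} asymmetric dynamics, such formulas come from last-passage percolation: see Sepp\"al\"ainen and Krug~\cite{SK} for random particle rates, and Emrah, Janjigian and Sepp\"al\"ainen~\cite{EJS} for general rates and step initial data. That representation is not available when particles step both ways. Partially asymmetric systems with disorder are treated by Benjamini, Ferrari and Landim~\cite{BFL} and by Bahadoran, Mountford, Ravishankar and Saada~\cite{BMRS17,BMRS20}. The paper~\cite{BMRS20} proves convergence from configurations having an asymptotic density, for the zero-range process on $\Z$ with a homogeneous routing kernel and an environment with averaging properties. In our setting the routing is inhomogeneous, its local drift may have either sign, and there need be no macroscopic flux function.

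Several of our tools are borrowed. Lemma~\ref{lem:block} is a version of the entropy method~\cite{GPV,KL}. Comparison with a smoothed subsolution, in Section~\ref{sec:lower}, follows the treatment of monotone schemes for Hamilton--Jacobi equations (cf.~\cite{BS}). Lemma~\ref{lem:interface} is the interface property of nearest-neighbour systems, which goes back to Liggett~\cite{Liggett}; the idea of using it to pass from macroscopic information to local convergence is from~\cite{BMRS20}. For domains of attraction in the related Atlas model, see~\cite{DJO,BB}.

\subsection{Outline of the paper}

In Section~\ref{sec:finite} we construct the process, solve the traffic equation, and prove Theorem~\ref{thm:clouds} and Corollary~\ref{cor:conjecture}. Theorem~\ref{thm:strong} and Proposition~\ref{prop:linear} are proved in Section~\ref{sec:strong}, and Theorem~\ref{thm:convergence} in Section~\ref{sec:convergence}.

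\section{Infinite Jackson network and finite systems}\label{sec:finite}

\subsection{Jackson network representation and existence}\label{sec:jackson}

Regard $\eta_k$ as the number of customers in queue $k$, with $\eta_0\equiv\infty$. A point of $\cA_k$ moves a customer from queue $k-1$ to queue $k$, and a point of $\cB_k$ moves one from $k$ to $k-1$, provided that there is a customer to move. In terms of the \emph{heights} $h_k:=X_k-k$, which are non-decreasing in $k$, these two points act by
\[ h_k\mapsto(h_k-1)\vee h_{k-1}\qquad\text{and}\qquad h_k\mapsto(h_k+1)\wedge h_{k+1}, \]
respectively, where $h_0=-\infty$. All systems below are driven by the same clocks. Inspecting one point at a time gives two monotonicity properties.
\begin{description}
\item[(H)] An inequality $h\le h'+z$, with $z\in\Z$, persists in time. It still does so if $h$ ignores some points of the $\cB_j$ or has its leftmost particles deleted, or if $h'$ ignores some points of the $\cA_j$ or has all particles beyond some label deleted.
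\item[(G)] An inequality $\eta\le\eta'$ persists in time, infinite queues being allowed. It still does so if $\eta'$ receives extra customers.
\end{description}
When one of the two systems is finite, only finitely many clocks need inspection. Under \hyp2, infinitely many particles have no clock point in $[0,t]$, so that up to time $t$ an infinite system falls into finite pieces. In particular, it is then determined by the clocks.

Let $X^{N,+}$ be the system of the particles $1,\ldots,N$ alone, and let $X^{N,-}$ be the same system with $\cB_N$ ignored. We write $g^N$ for the heights of $X^{N,+}$ when all heights start at $0$, and call this the \emph{step system}. A point of $\cB_N$ always brings a customer to queue $N-1$ in $X^{N,+}$, and never does in $X^{N,-}$. So any process $X$ that obeys the clocks and has the same initial state satisfies
\begin{equation}\label{eq:sandwich}
X_k^{N,-}\le X_k\le X_k^{N,+}\quad(k\le N),\qquad \eta_k^{N,-}\le\eta_k\le\eta_k^{N,+}\quad(k<N),
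\end{equation}
and the same is true with $X^{N+1,\pm}$ in place of $X$. Given the clocks, a particle has finitely many possible paths on $[0,t]$. Hence the increasing sequence of paths $X_k^{N,-}|_{[0,t]}$ is eventually constant, and $X:=\lim_NX^{N,-}$ obeys the clocks. By~\eqref{eq:sandwich} it has the smallest gaps, and it inherits (G). A non-explosive chain on $\XF$ agrees on $[0,t]$ with $X^{N,-}$ for all large $N$, so it equals $X$.

We also record that
\begin{equation}\label{eq:martingale}
X_k(t)-X_k(0)-\int_0^t\bigl(b_k\ind{\eta_k(s)>0}-a_k\ind{\eta_{k-1}(s)>0}\bigr)\,\ud s
\end{equation}
is a martingale with unit jumps at a bounded rate, and so is $o(t)$, a.s. Call $\lim_t t^{-1}\int_0^t\ind{\eta_k(s)>0}\,\ud s$ the \emph{busy fraction} of queue $k$. By induction on $k$, the particles have speeds $u$ if and only if the queues have busy fractions $\rho[u]$. Finally, $(X_k(t)/t)_{t\ge1}$ is uniformly integrable, by comparison with a Poisson process.

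\subsection{Solutions of the general traffic equation}

The \emph{general traffic equation} at queue $k$ is
\begin{equation}\label{eq:traffic}
\rho_k=1\wedge\frac{a_k\rho_{k-1}+b_{k+1}\rho_{k+1}}{b_k+a_{k+1}} .
\end{equation}
For $\rho=\rho[u]$ with values in $[0,1]$, it says that $u_k\le u_{k+1}$, with equality if $\rho_k<1$. The following is Theorem~2.1 of~\cite{MMPW}, with the loads there truncated at $1$; for $X^{N,-}$ it is applied to the reflected system.

\begin{proposition}[Finite systems~\cite{MMPW}]\label{prop:finite}
Set $\rho_0=1$, and set $\rho_N=1$ for the sign $+$ and $\rho_N=0$ for the sign $-$. Then the equations~\eqref{eq:traffic}, $1\le k<N$, have a unique solution $\rho^{N,\pm}$, and $\rho_k^{N,\pm}\in(0,1]$ for $k<N$. From every initial state, $\eta^{N,\pm}(t)\Rightarrow\nu_{\rho^{N,\pm}}$ on the coordinates $k<N$, and
\[ \lim_{t\to\infty}t^{-1}X_k^{N,\pm}(t)=v_k^{N,\pm}:=b_k\rho_k^{N,\pm}-a_k\rho_{k-1}^{N,\pm},\as,\quad\text{for }k\le N. \]
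\end{proposition}

We also use the product form and the output theorem for Jackson networks~\cite[Ch.~2]{Kelly}. Let $\rho_{j-1}\in\{0,1\}$ and $\rho_j,\ldots,\rho_n\in[0,1)$ satisfy $b_i\rho_i-a_i\rho_{i-1}=v$ for $j\le i\le n$. Take the particles $j,\ldots,n$ alone, ignore $\cA_j$ if $\rho_{j-1}=0$, and keep each point of $\cB_n$ independently with probability $\rho_n$. Then $\nu_\rho$ is invariant for the gaps $j,\ldots,n-1$. Under this law, the right and left steps of particle $j$ each form a Poisson process, and the two rates differ by $v$. We call this the \emph{stationary system with loads $\rho$}.

\begin{lemma}\label{lem:traffic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $N\to\infty$, $v_k^{N,\pm}\to v_k^\pm$ and $\rho_k^{N,\pm}\to\rho_k^\pm$. In particular, $\rho^\pm$ solve~\eqref{eq:traffic} for all $k$, and $v^\pm$ are non-decreasing.
\item For all $k$ and $\eps>0$ there is $N\ge k$ with $v_N^{N,+}\le v_k^++\eps$.
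\item If $\rho[u]$ has values in $[0,1]$ and solves~\eqref{eq:traffic} for all $k$, then $u_k=v_k^+\wedge\sup_ju_j$.
\item If $v_\kappa^+<v_{\kappa+1}^+$, then $\rho^+_\kappa=1$ and $\rho_k^{\kappa,+}=\rho_k^+$ for $k\le\kappa$. Also, deleting the particles $1,\ldots,\kappa$ does not change $v_k^+$ for $k>\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_j:=(R_j,1/\alpha_j)$, so that $v(i,j)$ is the slope of $P_iP_j$. When considering $\rho^{N,-}$, replace $P_N$ by $(R_N,0)$. Take a finite or infinite solution $\rho=\rho[u]$, and let $\Gamma$ be the polygonal line through the points $(R_j,\rho_j/\alpha_j)$. Its $k$th edge has slope $u_k$. So $\Gamma$ is convex, no $P_j$ lies below it, and its corners and endpoints are among the $P_j$. Let the maximal straight piece of $\Gamma$ containing edge $k$ start at $P_{i_*}$ and, if it has a last edge, end at $P_{j_*}$. No $P_j$ lies below the line through this piece, and hence
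\begin{equation}\label{eq:saddle}
\operatorname{slope}(P_iP_{j_*})\le u_k\le\operatorname{slope}(P_{i_*}P_j)\qquad\text{for all }i<j_*\text{ and }j>i_* .
\end{equation}
In the finite case it follows that $u_k=\max_{i<k}\min_{k\le j\le N}\operatorname{slope}(P_iP_j)$. The slope from $P_i$ to $(R_N,0)$ tends to $v(i,\infty)$, so letting $N\to\infty$ and using~\eqref{eq:loads} gives~(i).

For~(ii), choose $N'$ with $v_k^{N',+}\le v_k^++\eps$, and let $N$ be the index $j_*$ for $\rho^{N',+}$. Then $v_N^{N,+}=\max_{i<N}v(i,N)\le v_k^{N',+}$ by~\eqref{eq:saddle}.

In~(iii), the second inequality in~\eqref{eq:saddle} gives $u_k\le v_k^+$. If $u_k<\sup_ju_j$, then $j_*$ exists, and the first inequality gives $v_k^+\le u_k$.

In~(iv), $\rho^+_\kappa=1$ by~\eqref{eq:traffic}, and $\rho^{\kappa,+}$ is identified by uniqueness. For $k>\kappa$, the index $i_*$ for $\rho^+$ is at least $\kappa$, and it attains the maximum defining $v_k^+$. So the indices $i<\kappa$ can be dropped from that maximum.
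\end{proof}

\subsection{Proof of the cloud decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:clouds}]
By~\eqref{eq:sandwich}, $\rho_k^{N,-}$ increases with $N$ and is at most $\rho_k^{N,+}$, so $0<\rho^-_k\le\rho_k^+\le1$.

(ii) The bounds follow from~\eqref{eq:sandwich}, Proposition~\ref{prop:finite} and Lemma~\ref{lem:traffic}(i). Since $v_k^{N,+}\ge v_k^+$, we can choose $t_N\uparrow\infty$ so that, with probability at least $1-2^{-N}$, we have $g_k^N(t)\ge(v_k^+-1/N)t$ for all $k\le N$ and $t\ge t_N$. Take $h_1(0)=0$, and take $\eta_N(0)$ so large that, with probability at least $1-2^{-N}$, it exceeds the number of points of $\cB_N\cup\cA_{N+1}$ in $[0,t_{N+1}]$. On the latter event, $h_k\ge g_k^N$ on $[0,t_{N+1}]$ for $k\le N$. The Borel--Cantelli lemma now gives $X_k(t)/t\to v_k^+$, a.s.

(i) Each clock point acts continuously on $(\ZP\cup\{\infty\})^{N-1}$. So the dynamics of $\eta^{N,-}$ is Feller on this compact space, and the limit law $\nu_{\rho^{N,-}}$ is invariant. Take initial states with these laws, increasing in $N$ and independent of the clocks. By (G), the resulting stationary processes $\zeta^N$ increase to a stationary process $\zeta$, with $\zeta(t)\sim\nu_{\rho^-}$.

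Let $\eta^0$ be the gap process started from $0$, so that $\eta^0\le\zeta$. With~(ii), this shows that $\IP(\eta^0(t)\ge m)\to(\rho^-)^m$. By the ergodic theorem, the busy fraction of $\zeta_k$ exists and has mean $\rho_k^-$. The lower busy fraction of $\eta^0_k$ is a.s.\ at least $\sup_N\rho_k^{N,-}=\rho_k^-$. Hence both busy fractions equal $\rho_k^-$, a.s.

To pass to $\eta(0)\in\DF$ we use a device from~\cite{MPW}. For large $N$, the event $E:=\{\zeta^N(0)\ge\eta(0)\}$ has positive probability and is independent of the clocks, and on $E$ we have $\eta^0\le\eta\le\zeta$. So $\eta_k$ has busy fraction $\rho_k^-$ on $E$, and therefore a.s.; this gives the speeds. Also
\[ 0\le\IP(E)\bigl[\IP(\eta(t)\ge m)-\IP(\eta^0(t)\ge m)\bigr]\le\IP(\zeta(t)\ge m)-\IP(\eta^0(t)\ge m)\to0 . \]

(iii) If $R_\infty=\sum_j1/(a_j\alpha_{j-1})<\infty$, then \hyp1 forces $\limsup_j\alpha_j=\infty$. So $\bbar=\infty$ and $\liminf_jv(i,j)=v(i,\infty)<0$, whence $v_k^-=v_k^+<0$.

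If $R_\infty=\infty$, then $v(i,\infty)=0$, so $v_k^-=v_k^+\wedge0$. Also $\liminf_jv(i,j)=1/\bbar$ for each $i$, so $v_k^+\le1/\bbar$. For $v<1/\bbar$, the sequence $1/\alpha_j-vR_j$, $j\ge0$, tends to infinity, and so has a minimum at some $i$. Then $v(i,j)\ge v$ for all $j>i$, and $v_{i+1}^+\ge v$. Thus $\sup_kv_k^+=1/\bbar$. The last assertion of~(iii) follows from~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
We must show that $\bbar=\infty$. For transient $Q$ this was done above. Suppose that $b_k=o(k)$ and that $\beta_k$ is bounded. Since $R_{k-1}/R_k=1-1/(b_k\beta_k)$, the sequence $R_k$ grows faster than any power of $k$. Then $\sum_kb_k\alpha_k=\sum_kb_k\beta_k/R_k<\infty$, and $Q$ is positive recurrent.
\end{proof}

\section{Asymptotics of the particles}\label{sec:strong}

\subsection{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:linear} we assume \hyp2. Fix $k$ with $V:=v_k^+>0$, and fix $v_*\in(0,V)$. The positive constants $c,C$ may depend on the rates, $k$ and $v_*$, and may change from line to line. A subscript indicates any further dependence.

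By~\eqref{eq:loads}, for $j\ge k$,
\begin{equation}\label{eq:rho-sum}
\rho_j[u]=\rho_{k-1}[u]\,\frac{\alpha_j}{\alpha_{k-1}}+\alpha_j\sum_{l=k}^jr_lu_l .
\end{equation}
Taking $u=v^+$ gives $1\ge V\beta_{k,j}$. Also $\beta_{i,j}\ge\alpha_jr_j=1/b_j$, and $r_j/(R_j-R_{k-1})=1/(b_j\beta_{k,j})$. With $\theta:=1-V/B<1$, we obtain
\begin{equation}\label{eq:elliptic}
\frac1B\le\beta_{i,j}\le\frac1V,\qquad R_{j-1}-R_{k-1}\le\theta\,(R_j-R_{k-1})\qquad(k\le i\le j).
\end{equation}
Consequently
\begin{equation}\label{eq:decay}
\sum_j\alpha_j<\infty,\qquad 0\le\beta_{k,j}-\beta_{i,j}=\alpha_j(R_{i-1}-R_{k-1})\le\theta^{j-i+1}/V .
\end{equation}
Define
\[ \phi_j(v):=\frac{v\beta_{k,j}}{1-v\beta_{k,j}},\qquad S_{i,n}(v):=\sum_{j=i}^{n-1}\phi_j(v)\qquad(k\le i\le n). \]
On $[0,v_*]$ we have $0\le\phi_j\le C$ and $c\le\phi_j',\phi_j''\le C$. By~\eqref{eq:decay}, using $\beta_{i,j}$ instead of $\beta_{k,j}$ changes $S_{i,n}$ and $S'_{i,n}$ by at most $C$. Moreover, \eqref{eq:rho-sum} shows that, for $j\ge k$ and $v\in[0,v_*]$,
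\begin{equation}\label{eq:true-loads}
\rho_j(v)\le1-\frac{V-v_*}B,\qquad \Bigl|\frac{\rho_j(v)}{1-\rho_j(v)}-\phi_j(v)\Bigr|\le C\alpha_j .
\end{equation}

For $t\in\R$ and $k\le i\le n$, let
\[ \Lambda_{i,n}(t):=\max_{0\le v\le v_*}\{vt-S_{i,n}(v)\},\qquad \Psi_i(t):=\inf_{n\ge i}\{h_n(0)+\Lambda_{i,n}(t)\}. \]
By convexity, the maximum at $t=S'_{i,n}(v)$ is attained at $v$. Since $S_{k,n}$ is increasing,
\begin{equation}\label{eq:truncation}
0\le\Phi_k(t)-k-\Psi_k(t)\le(V-v_*)t\qquad(t\ge0).
\end{equation}
As $S_{i,n}(v)\ge v(n-i)/B$ and $h_n(0)$ is non-decreasing, the infimum defining $\Psi_i(t)$, $t\ge0$, is attained at some $n\le i+Bt+1$, and likewise for $\Phi_k(t)$. Lastly, for fixed $i$,
\begin{equation}\label{eq:shift}
\Psi_i(t)=\Psi_k(t)+O(1)\qquad(t\to\infty).
\end{equation}
Indeed, $\Lambda_{i,n}-\Lambda_{k,n}$ is bounded uniformly in $n\ge i$, and every term with $n\le i$ equals $v_*t+O(1)$.

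\subsection{Upper bound}

For $k\le i\le n$, take the particles $i,\ldots,n$ alone, start them close-packed, and ignore $\cA_i$. Let $Y_{i,n}(t)$ be the displacement of particle $i$, a non-decreasing function of $t$. By (H),
\begin{equation}\label{eq:step-bound}
h_i(t)\le h_n(0)+Y_{i,n}(t).
\end{equation}

\begin{lemma}\label{lem:block}
For every $\eps\in(0,1)$ there is $\ell\in\N$ such that, for all $i\ge k$ and $v\in[0,v_*]$, with $s=S'_{i,i+\ell}(v)$,
\[ \IE Y_{i,i+\ell}(s)\le vs-S_{i,i+\ell}(v)+\eps\ell . \]
\end{lemma}

\begin{proof}
It is enough to obtain the error $C\eps\ell$ for all large $\ell$. We may compute $S_{i,i+\ell}$ with $\beta_{i,j}$ instead of $\beta_{k,j}$, since this changes both sides by at most $C$. Relabel the particles as $1,\ldots,\ell+1$, and write $\beta_j$ and $\phi_j$ for the corresponding quantities. Then $\beta_0=0$, $s\le C\ell$, and
\begin{equation}\label{eq:unit-flux}
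b_j\beta_j-a_j\beta_{j-1}=1,\qquad 1/B\le\beta_j\le1/V\qquad(1\le j\le\ell+1).
\end{equation}

\emph{Step 1: a closed network.} Put $N:=\lceil\ell/\eps\rceil$ customers in queue $\ell+1$ and none elsewhere. Use the clocks $\cA_2,\ldots,\cA_{\ell+1}$ and $\cB_1,\ldots,\cB_{\ell+1}$, but let $\cB_1$ send customers from queue $1$ to queue $\ell+1$. In this proof $\eta$ denotes this network. Let $F_j(t)$ be the expected number of moves made by $\cB_j$ in $[0,t]$, less the number made by $\cA_j$. Then $|F_j'|\le B$, and $\IE\eta_j=F_{j+1}-F_j$ for $j\le\ell$.

The queues $1,\ldots,\ell$ agree with the gaps of the particle system up to time $s$, unless $\cB_{\ell+1}$ has more than $N$ points by then. That event has probability at most $C\eps$ and is independent of $\cB_1$. So $\IE Y_{i,i+\ell}(s)\le F_1(s)+C\eps\ell$.

By~\eqref{eq:unit-flux}, this finite irreducible chain has invariant law $\pi(\eta)\propto\prod_j\beta_j^{\eta_j}$ \cite[Ch.~2]{Kelly}. Let $\lambda$ denote its transition rates, let $\mu_t$ be its law at time $t$, and put $f_t:=\mu_t/\pi$. The inequality $\log x\le2(\sqrt x-1)$ and the invariance of $\pi$ give
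\[ \frac{\ud}{\ud t}\sum_\eta\mu_t(\eta)\log f_t(\eta)\le-\sum_{\eta,\eta'}\pi(\eta)\lambda(\eta,\eta')\Bigl(\sqrt{f_t(\eta')}-\sqrt{f_t(\eta)}\Bigr)^2=:-\mathcal D(t). \]
Relative entropy is non-negative, and at time $0$ it is at most $\log\binom{N+\ell}{\ell}+N\log(B/V)$. Hence $\int_0^\infty\mathcal D(t)\,\ud t\le C_\eps\ell$.

Let $e_j$ stand for one customer in queue $j$. For configurations $\omega$ of $N-1$ customers, define
\[ \mu_t^j(\omega):=\frac{\mu_t(\omega+e_j)}{\beta_j},\qquad\text{and, for }j\ge2,\qquad \delta_j(t):=\sum_\omega\bigl|\mu_t^j(\omega)-\mu_t^{j-1}(\omega)\bigr| . \]
The moves from $j$ to $j-1$ contribute $b_j\beta_j\sum_\omega\bigl(\mu_t^j(\omega)^{1/2}-\mu_t^{j-1}(\omega)^{1/2}\bigr)^2$ to $\mathcal D(t)$. Here $b_j\beta_j\ge1$, and each $\mu^j_t$ has mass at most $B$. The Cauchy--Schwarz inequality gives first $\sum_j\delta_j^2\le4B\mathcal D$, and then
\begin{equation}\label{eq:entropy}
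\sum_{j=2}^{\ell+1}\int_0^{s+\ell}\delta_j(t)\,\ud t\le C_\eps\ell^{3/2}.
\end{equation}

\emph{Step 2: queue length against flux.} Fix a time, and consider the symmetric functions
\[ G(j_1,\ldots,j_q):=\frac{\IP(\eta\ge e_{j_1}+\cdots+e_{j_q})}{\beta_{j_1}\cdots\beta_{j_q}} . \]
Changing one argument from $j$ to $j-1$ changes $G$ by at most $B^{q-1}\delta_j$. For $d\in\N$ and $2\le j\le\ell-d$, put
\[ \Delta_j:=\delta_j+\cdots+\delta_{j+d},\qquad W:=\frac1d\sum_{l=j+1}^{j+d}\frac{\ind{\eta_l>0}}{\beta_l}\in[0,B]. \]
In the expansion of $\IE W^q$, the terms with distinct indices are values of $G$, and the other terms make up a fraction at most $q^2/d$. By Jensen's inequality, therefore,
\[ \beta_j^{-q}\,\IP(\eta_j\ge q)=G(j,\ldots,j)\ge(\IE W)^q-C_q(\Delta_j+1/d). \]
Also $F_j'=b_j\beta_jG(j)-a_j\beta_{j-1}G(j-1)$, so~\eqref{eq:unit-flux} gives $|F_j'-\IE W|\le C\Delta_j$.

The polynomial $p(x):=\sum_{q=1}^{q_0}(\beta_jx)^q$ is convex for $x\ge0$. Since $v\beta_j\le v_*/V<1$, we can choose $q_0$, uniformly in $j$ and $v$, so that
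\[ p(x)\ge p(v)+p'(v)(x-v)\ge\phi_j(v)+\phi_j'(v)(x-v)-\eps\qquad(0\le x\le B). \]
Now use $\IE\eta_j\ge\sum_{q=1}^{q_0}\IP(\eta_j\ge q)$, and then choose $d=d(\eps)$ large. At all times, and for $2\le j\le\ell-d$, we get
\begin{equation}\label{eq:tangent}
F_{j+1}-F_j\ge\phi_j(v)+\phi_j'(v)(F_j'-v)-2\eps-C_\eps\Delta_j .
\end{equation}

\emph{Step 3: summation along a characteristic.} Let $s_j:=\sum_{l=j}^\ell\phi_l'(v)$, so that $s_1=s$ and $s_{\ell+1}=0$. Let $\bar F_j(t)$ be the mean of $F_j$ over $[t,t+\eps\ell]$; then $|\bar F_j''|\le2B/(\eps\ell)$. Taylor's formula and the mean of~\eqref{eq:tangent} give, for $2\le j\le\ell-d$,
\begin{align*}
\bar F_j(s_j)-\bar F_{j+1}(s_{j+1})&\le\phi_j'(v)\bar F_j'(s_{j+1})-(\bar F_{j+1}-\bar F_j)(s_{j+1})+C_\eps/\ell\\
&\le v\phi_j'(v)-\phi_j(v)+2\eps+\frac{C_\eps}\ell\Bigl(1+\int_0^{s+\ell}\Delta_j(t)\,\ud t\Bigr).
\end{align*}
For the remaining $d+1$ values of $j\le\ell$, the left side is at most $C$, because $F_{j+1}\ge F_j$. Summing over $j$ and using~\eqref{eq:entropy},
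\[ \bar F_1(s)-\bar F_{\ell+1}(0)\le vs-\sum_{j=1}^\ell\phi_j(v)+2\eps\ell+C_\eps\ell^{1/2}. \]
Since $F_1(s)\le\bar F_1(s)$ and $\bar F_{\ell+1}(0)\le B\eps\ell$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:step}
For $\eps\in(0,1)$, $k\le i\le n$, $v\in[0,v_*]$ and $s=S'_{i,n}(v)$,
\[ \IP\bigl(Y_{i,n}(s)>vs-S_{i,n}(v)+\eps n\bigr)\le C_\eps\re^{-c_\eps n}. \]
\end{lemma}

\begin{proof}
Take $\ell$ from Lemma~\ref{lem:block} for $\eps/2$. Choose $n=n_0>n_1>\cdots>n_p=i$ with all differences equal to $\ell$, except that the last may be smaller. Put $t_q:=S'_{n_q,n}(v)$. Apply~\eqref{eq:step-bound} from time $t_{q-1}$ in the system defining $Y_{i,n}$. It shows that the height of particle $n_q$ at time $t_q$ exceeds that of particle $n_{q-1}$ at time $t_{q-1}$ by at most $Z_q$, where $Z_q$ is a copy of $Y_{n_q,n_{q-1}}(t_q-t_{q-1})$ built from the clocks in $(t_{q-1},t_q]$. Thus $Y_{i,n}(s)\le\sum_qZ_q$.

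The $Z_q$ are independent and non-negative, and are dominated by Poisson variables of mean $C\ell$. Their means sum to at most $vs-S_{i,n}(v)+\eps n/2+C\ell$. The Chernoff bound completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:strong}]
Fix $\eps\in(0,1)$, and take $N\ge k$ from Lemma~\ref{lem:traffic}(ii). For some $T>0$ we have $\IE g_N^N(T)\le(V+2\eps)T$. By (H), the increments of $h_N$ over successive intervals of length $T$ are bounded above by independent copies of $g_N^N(T)$. The strong law for their sums gives
\begin{equation}\label{eq:speed-limit}
\sup_{0\le s\le t}\bigl\{h_N(t)-h_N(s)-(V+2\eps)(t-s)\bigr\}=o(t),\as
\end{equation}
We claim that
\begin{equation}\label{eq:upper}
h_N(t)\le\Psi_N(t)+(V-v_*+C\eps)t+o(t),\as
\end{equation}
It suffices to consider integer $t$. Let $n\le N+Bt+1$ attain $\Psi_N(t)$, let $v$ attain $\Lambda_{N,n}(t)$, and put $s:=S'_{N,n}(v)$. All three are deterministic.

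If $n\le\sqrt t$, then $\Psi_N(t)\ge v_*t-o(t)$, and~\eqref{eq:upper} follows from~\eqref{eq:speed-limit}. For all but finitely many of the other $t$, Lemma~\ref{lem:step} and the Borel--Cantelli lemma give $Y_{N,n}(s)\le vs-S_{N,n}(v)+\eps n$. If $s\ge t$, then either $s=t$ or $v=0$, and~\eqref{eq:upper} follows from~\eqref{eq:step-bound} because $Y_{N,n}(t)\le Y_{N,n}(s)$. If $s<t$, then $v=v_*$, and we use~\eqref{eq:step-bound} at time $s$ and~\eqref{eq:speed-limit} on $[s,t]$. This proves the claim.

Since $h_k\le h_N$, the bound $X_k(t)\le\Phi_k(t)+o(t)$ follows from~\eqref{eq:upper}, \eqref{eq:shift} and~\eqref{eq:truncation} on letting $\eps\downarrow0$ and then $v_*\uparrow V$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

By~\eqref{eq:truncation}, it remains to prove that, for each $v_*$,
\begin{equation}\label{eq:lower}
h_k(t)\ge\Psi_k(t)-o(t),\as
\end{equation}
Let $\kappa<k$ be the number of particles $j$ with $v_j^+<V$. Deleting them lowers the other heights, and by Lemma~\ref{lem:traffic}(iv) the new first particle has $v^+_{\kappa+1}=V$. Also $h_k\ge h_{\kappa+1}$, and by~\eqref{eq:decay} and~\eqref{eq:shift}, replacing $k$ by $\kappa+1$ changes $\Psi_k$ by $O(1)$. We may therefore assume that $k=1$.

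We compare the process with stationary systems over short times. Let $L$ be a large integer, and put $J:=\lceil3B\rceil L^4$.

\begin{lemma}\label{lem:local}
For all large $L$, the following holds for every $j\in\N$, $z\in\R$ and $v\in[0,v_*]$. If $h_i(0)\ge z+S_{j,i}(v)$ for $j\le i\le j+J$, then
\[ \IP\bigl(h_{j+L}(L^4)<z+vL^4-3L^3\bigr)\le\re^{-cL}. \]
When $j=1$, the same bound holds with $h_1$ in place of $h_{j+L}$.
\end{lemma}

\begin{proof}
Let $\hat h$ be the system of the particles $j,j+1,\ldots$, with the same initial heights as $h$ and with $\cA_j$ ignored. In the queues $j,j+1,\ldots$, regard the excess of $\eta$ over the gaps of $\hat h$ as second-class customers. They enter at queue $j$, at points of $\cA_j$, and are discarded on reaching $j-1$. The queues visited by each of them follow the walk $Q$, for which $(R_i)$ is harmonic. So each reaches $j+L$ with probability at most
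\[ \frac{r_j}{R_{j+L}-R_{j-1}}\le\frac{R_j}{R_{j+L}}\le\theta^L . \]
If none does, particle $j+L$ makes the same steps in both systems. Hence $h_{j+L}(L^4)=\hat h_{j+L}(L^4)$ with probability at least $1-BL^4\theta^L$.

Let $H$ be the heights of the stationary system of the particles $j,\ldots,j+J$ with loads $v\beta_{j,i}$, normalized by $H_j(0)=\lfloor z\rfloor-L^3$. The mean of $H_i(0)-H_j(0)$ is at most $S_{j,i}(v)+C$. By Chernoff bounds, with probability at least $1-\re^{-cL^2}$,
\[ H_i(0)\le h_i(0)\quad(j\le i\le j+J),\qquad H_j(L^4)\ge z+vL^4-3L^3 . \]
On this event, let $\sigma_i$ be the first time at which $H_l>\hat h_l$ for some $l\in[j,i]$. For $l<j+J$, a point of $\cA_l$ can create such a violation at $l$ only if there is already one at $l-1\ge j$, and a point of $\cB_l$ only if there is already one at $l+1$. So if $i<j+J$ and $\sigma_i<\infty$, then $\sigma_i\in\cB_i$ and $\sigma_i>\sigma_{i+1}$.

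Thus $\sigma_{j+L}\le L^4$ requires points of $\cB_{j+J-1},\ldots,\cB_{j+L}$ to occur in this order in $[0,L^4]$. The probability of this is at most that of a Poisson variable of mean $BL^4$ being at least $J-L$, which is at most $\re^{-cL^4}$. Otherwise $\hat h_{j+L}\ge H_{j+L}\ge H_j$ at time $L^4$. This proves the first assertion.

For the second, take $\hat h=h$ and let $H$ have loads $\rho_i(v)=\alpha_i+v\beta_i$, so that both systems use $\cA_1$. By~\eqref{eq:decay} and~\eqref{eq:true-loads} the same estimates apply, and they give $h_1\ge H_1$ at time $L^4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:strong}]
Each $\Psi_j$ is non-decreasing and $v_*$-Lipschitz, and equals $h_j(0)$ on $(-\infty,0]$. For $j\le i\le n$ we have $\Lambda_{j,n}(t+s)\le\Lambda_{i,n}(t)+\Lambda_{j,i}(s)$, and so
\begin{equation}\label{eq:subadditive}
\Psi_j(t+s)\le\Psi_i(t)+\Lambda_{j,i}(s).
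\end{equation}
Let $\psi_j(t)$ be the mean of $\Psi_j$ over $[t-L^5,t]$. Then $\psi_j(0)=h_j(0)$, $\psi_j\ge\Psi_j-v_*L^5$, and~\eqref{eq:subadditive} holds for $\psi$ too. The derivative $\psi_j'$ takes values in $[0,v_*]$ and is $v_*L^{-5}$-Lipschitz.

Let $v=\psi_j'(t)$ and $j\le i\le j+J$. Use~\eqref{eq:subadditive} with $s=S'_{j,i}(v)\le CL^4$, for which $\Lambda_{j,i}(s)=vs-S_{j,i}(v)$. With Taylor's formula, we obtain
\begin{equation}\label{eq:barrier}
\psi_i(t)\ge\psi_j(t)+S_{j,i}(v)-CL^3,\qquad \psi_j(t+L^4)\le\psi_j(t)+vL^4+CL^3 .
\end{equation}

For $0\le q\le L^2$, put $t_q:=qL^4$. With a constant $K$ to be chosen, let $E_q$ be the event that
\begin{align*}
h_{j+qL}(t_q)&\ge\psi_j(t_q)-qKL^3\quad\text{for }1\le j\le1+(L^2-q)J,\\
h_1(t_q)&\ge\psi_1(t_q)-qKL^3 .
\end{align*}
The event $E_0$ is certain. Suppose that $E_q$ occurs for some $q<L^2$. Since $qL\le L^3$, moving the ends of a sum $S_{j,i}(v)$ by at most $qL$ changes it by at most $CL^3$.

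First let $j\le1+(L^2-q-1)J$ and $v=\psi_j'(t_q)$. By~\eqref{eq:barrier}, for $j\le i\le j+J$,
\[ h_{i+qL}(t_q)\ge\psi_j(t_q)-(qK+C)L^3+S_{j+qL,\,i+qL}(v). \]
Apply Lemma~\ref{lem:local} at time $t_q$ and particle $j+qL$, and then the second inequality in~\eqref{eq:barrier}. With conditional probability at least $1-\re^{-cL}$,
\[ h_{j+(q+1)L}(t_{q+1})\ge\psi_j(t_{q+1})-(qK+C)L^3 . \]

Next let $v=\psi_1'(t_q)$. On $E_q$ we have $h_i(t_q)\ge\psi_{(i-qL)\vee1}(t_q)-qKL^3$ for $i\le1+J$, since $h_i\ge h_1$. Hence
\[ h_i(t_q)\ge\psi_1(t_q)-(qK+C)L^3+S_{1,i}(v). \]
The second assertion of Lemma~\ref{lem:local} gives $h_1(t_{q+1})\ge\psi_1(t_{q+1})-(qK+C)L^3$, with the same bound on the probability.

The constant $C$ does not depend on $K$, so we may take $K=C$. A union bound over $j$ and $q$ shows that $E_{L^2}$ fails with probability at most $CL^8\re^{-cL}$. Therefore, a.s., $h_1(L^6)\ge\Psi_1(L^6)-CL^5$ for all large $L$. The function $\Psi_1$ is Lipschitz, and a.s.\ $\cA_1\cup\cB_1$ has $o(L^6)$ points in $[L^6,(L+1)^6]$. This proves~\eqref{eq:lower}, and with it Theorem~\ref{thm:strong}.
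\end{proof}

\subsection{Linear rates example}\label{sec:linear}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Here $\alpha_j=1/(j+1)$, $R_j=j$ and $v(i,j)\equiv1$, which gives the first assertions. Take $h_1(0)=0$, and let $\eta_j(0)=j$ if $j$ is a factorial and $\eta_j(0)=0$ otherwise. Let $n\to\infty$ through the factorials. Then $h_n(0)=o(n)$, and $\beta_j\ge1/2$ gives $\Phi_1(n/3)\le h_n(0)+1=o(n)$. By uniform integrability, it is enough to show that $\IE h_1(n/3)\ge cn$.

Let $N:=\lceil4\re^{12}\rceil n$, $v\in(0,1/4)$ and $\rho_j:=(1+vj)/(j+1)$. Let $\zeta$ be the gaps of the stationary system of the particles $1,\ldots,N$ with loads $\rho$. Start $X^{N,-}$ with first height $0$, with one customer in each queue $j\in[n,2n)$ for which $\zeta_j(0)>0$, and with no other customers. By (H) its heights stay below $h$, and by (G) its gaps stay below $\zeta$.

Give priority to the customers brought in by $\cA_1$. The first height is then the sum of two terms: the first height of $X^{N,-}$ started close-packed, and the number of initial customers that have left through $\cB_1$. The former has mean at least $-o(n)$ at time $n/3$, by monotonicity in $N$ and because $v_1^{N,-}\to0$.

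The mean number of initial customers is at least $vn$. While in service, a customer moves from queue $j$ to each neighbour at rate $j+1$, so $j+1$ evolves as a critical binary branching process. From $z\le2n$, this process is extinct at time $s=n/6$ with probability $(s/(1+s))^z\ge\re^{-12}$. The customer reaches $N$ before $0$ with probability at most $2n/N\le\re^{-12}/2$. So, with probability at least $\re^{-12}/2$, it needs at most time $n/6$ in service to leave through $\cB_1$.

At any time, the mean number of customers present but not in service is at most $\sum_{1\le j<N}\rho_j^2/(1-\rho_j)\le C(v^2n+1)$, with $C$ independent of $v$. The mean number that wait for a total time of at least $n/6$ during $[0,n/3]$ is at most twice this. Altogether,
\[ \IE h_1(n/3)\ge\tfrac12\re^{-12}vn-2C(v^2n+1)-o(n), \]
and we conclude by taking $v$ small.
\end{proof}

\section{Domains of attraction and convergence}\label{sec:convergence}

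In this section \hyp2 holds. We use the notation of Section~\ref{sec:prelim}, with $v_*$ larger than the values at which $S_{i,n}$ is evaluated.

\subsection{Speeds and initial positions}

\begin{lemma}\label{lem:density}
Suppose that $0\le u<v_k^+$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\liminf_t\Phi_k(t)/t\ge u$ if and only if $X_n(0)\ge M_n(u)-o(n)$.
\item $\Phi_k(t)/t\to u$ if and only if $X_n(0)=M_n(u)+o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S_n:=S_{k,n}$, $t_n:=S_n'(u)$ and $D_n:=h_n(0)-S_n(u)$. By~\eqref{eq:decay} and~\eqref{eq:true-loads}, $D_n=X_n(0)-M_n(u)+O(1)$. We have $c\le t_{n+1}-t_n\le C$, and
\[ \Phi_k(t)\ge k+ut+\min_{k\le n\le k+Bt+1}D_n,\qquad \Phi_k(t_n)\le k+ut_n+D_n . \]
As $\Phi_k$ is Lipschitz, these give~(i) and the `if' part of~(ii).

Suppose that $\Phi_k(t)/t\to u$, and let $n'\le Cn$ attain $\Phi_k(t_n)$. By~(i) and the definition of $\Phi_k$, for each $v\in[0,v_*]$,
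\begin{equation}\label{eq:minimizer}
S_{n'}(u)-o(n)\le h_{n'}(0)\le S_{n'}(v)-(v-u)t_n+o(n).
\end{equation}
Taylor's formula gives $(v-u)(t_n-t_{n'})\le C(v-u)^2n+o(n)$. Letting $v\downarrow u$ yields $n'\ge n-o(n)$. If $u>0$, letting $v\uparrow u$ yields $n'\le n+o(n)$, while if $u=0$ then $S_{n'}(u)=S_n(u)=0$. In both cases, \eqref{eq:minimizer} with $v=u$ shows that $h_{n'}(0)\le S_n(u)+o(n)$. Since heights are non-decreasing, $D_{\lfloor(1-\eps)n\rfloor}\le C\eps n+o(n)$ for each $\eps\in(0,1)$. Together with~(i), this gives $D_n=o(n)$.
\end{proof}

\subsection{Comparison with step systems}

Let $\gamma$ denote the gaps of the step system $g^n$, with $\gamma_n\equiv\infty$. Whatever the initial configuration, $\eta-\gamma$ has at most one change of sign.

\begin{lemma}\label{lem:interface}
For every $X(0)\in\bbX$ and $t\ge0$, there is no pair $1\le i<j\le n$ with $\eta_i(t)<\gamma_i(t)$ and $\eta_j(t)>\gamma_j(t)$.
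\end{lemma}

\begin{proof}
Put $D:=\eta-\gamma$ on $\{1,\ldots,n\}$, so that $D_n\equiv-\infty$. At time $0$ we have $D_j\ge0$ for $j<n$. A clock point changes $D$ only if the queue $j$ from which it takes a customer is empty in exactly one of the two systems. In that case $D_j\neq0$, and one unit with the sign of $D_j$ passes to a neighbour $j'$.

Suppose that $D_j>0$ before the move. Then there is no negative entry to the left of $j$, and no entry becomes negative. Only the entry at $j'\le j+1$ can become positive, and it has no negative entry to its left. So the property is preserved. The case $D_j<0$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:single}
Suppose that $v_1^+>0$, and that $X_j(t)/t\to u_j$, a.s., for constants $u_j$, $j\in\N$. Let $0\le v<v_1^+$ and $m\in\DF$. If $u_1<v$, then $\limsup_t\IP(\eta(t)\ge m)\le\rho(v)^m$. If $u_1>v$, then $\liminf_t\IP(\eta(t)\ge m)\ge\rho(v)^m$.
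\end{proposition}

\begin{proof}
By Theorem~\ref{thm:clouds}, $0\le u_1\le v_1^+$. Take $x$ strictly between $v$ and $u_1$, so that $0<x<v_1^+$. Let $n$ be the largest integer with $S'_{1,n}(x)\le t$. Write $S:=S_{1,n}$, $g:=g^n$ and $t_y:=S'(y)$. Then $n$ is of order $t$, and $t=t_x+O(1)$. In this proof, error terms are understood in probability as $t\to\infty$.

For fixed $K\in\N$ and $y\in[0,v_1^+)$,
\begin{equation}\label{eq:fan}
g_K(t_y)=yt_y-S(y)+o(n).
\end{equation}
The upper bound follows from $g_K\le Y_{K,n}$ and Lemma~\ref{lem:step}. For the lower bound, (H) gives $g_K\ge g_1\ge H_1$, where $H$ is the stationary system of the particles $1,\ldots,n$ with loads $\rho(y)$ and $H_n(0)=0$. By~\eqref{eq:true-loads}, $H_1(t_y)=yt_y-S(y)+o(n)$.

It follows from~\eqref{eq:fan} that
\begin{equation}\label{eq:difference}
(h_K-g_K)(t_y)-(h_K-g_K)(t)=\int_x^y(u_K-s)S''(s)\,\ud s+o(n),
\end{equation}
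where $S''\ge cn$. We deduce two facts.

\emph{If $u_1<x$, then with probability tending to $1$ we have $\eta_j(t)\le\gamma_j(t)$ for all $j<n$.} Take $K=1$ and $y\in(u_1,x)$. Then $t_y<t$, and the integral in~\eqref{eq:difference} is positive and of order $n$. So, with probability tending to $1$, the process $h_1-g_1$ has a downward jump by time $t$. Just before this jump, $\eta_1=0<\gamma_1$. By Lemma~\ref{lem:interface}, $\eta\le\gamma$ at that moment, and by (G) this persists.

\emph{If $u_1>x$, then for each $K$, with probability tending to $1$ we have $\eta_j(t)\ge\gamma_j(t)$ for all $j<K$.} Take $y\in(x,u_1)$. Then $t_y>t$ for large $t$, and as $u_K\ge u_1$, the integral in~\eqref{eq:difference} is again positive and of order $n$. Suppose that $\eta_j(t)<\gamma_j(t)$ for some $j<K$. By Lemma~\ref{lem:interface}, $h_i(t)-g_i(t)$ is non-increasing for $K\le i\le n$. So $h_i(t)-g_i(t)\le h_K(t)-g_1(t)$ for all $i\le n$. By (H), the left side of~\eqref{eq:difference} is then at most $g_K(t)-g_1(t)$, which is $o(n)$ by~\eqref{eq:fan}. Hence this event has probability tending to $0$.

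Both facts use only convergence of the speeds in probability. They therefore apply also to the infinite system whose gaps $\zeta$ start from $\nu_{\rho(v)}$. Since $\rho_j(v)=\alpha_j+v\beta_j\in(0,1)$ for all $j\in\N$, this system has stationary gaps and speed $v$ \cite[Proposition~1.6]{MPW}. On any fixed finite set of coordinates, with probability tending to $1$, we get $\eta(t)\le\gamma(t)\le\zeta(t)$ if $u_1<x<v$, and $\eta(t)\ge\gamma(t)\ge\zeta(t)$ if $u_1>x>v$.
\end{proof}

\subsection{Proof of local convergence}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Recall from Theorem~\ref{thm:clouds} that $v_k^+\uparrow1/\bbar>0$, that $\rho(0)=\rho^-$ and $\rho(1/\bbar)=\rho^+$, and that a particle with $v_k^+\le0$ always has speed $v_k^+$.

\emph{Equivalence of (a) and (c).} By Theorem~\ref{thm:strong}, (a) says that $\Phi_k(t)/t\to v_k^+\wedge w$ whenever $v_k^+>0$. For $k$ with $v_k^+>w$, this is equivalent to $X_n(0)=M_n(w)+o(n)$, by Lemma~\ref{lem:density}(ii); such $k$ exist exactly when $w<1/\bbar$. For $0<v_k^+\le w$, note that $\Phi_k(t)\le X_k(0)+v_k^+t$. By Lemma~\ref{lem:density}(i), the condition for such $k$ is that $X_n(0)\ge M_n(u)-o(n)$ for all $u\in[0,v_k^+)$. Since $M_n(u)\le M_n(w)+O(1)$ for $u<w<1/\bbar$, the equivalence follows.

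\emph{(a) implies (b).} Fix $m\in\DF$. For $0\le v<1/\bbar$, let $\kappa$ be the number of $j$ with $v_j^+\le v$, which is finite. \emph{Cut} the process at a time $s$ by replacing $\eta_\kappa(s)$ by $\infty$, and call the resulting gaps $\eta'$. (If $\kappa=0$, nothing changes.) Given $X(s)$, the particles $1,\ldots,\kappa$ and the \emph{tail} $\kappa+1,\kappa+2,\ldots$ then evolve independently.

By Lemma~\ref{lem:traffic}(iv), the gaps of the first group converge to the product law with loads $\rho_j^+=\rho_j(v)$. By the same lemma, the tail has the same $v_j^+$, $\rho_j(v)$ and $\Phi_j$, $j>\kappa$, as the uncut process started from $X(s)$. By the Markov property and Theorem~\ref{thm:strong}, for almost every $X(s)$ the particles of the tail therefore have speeds $v_j^+\wedge w$. As $v_{\kappa+1}^+>v$, Proposition~\ref{prop:single} applies to the tail.

If $w<v<1/\bbar$, take $s=0$. Then $\eta\le\eta'$ by (G), and so
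\[ \limsup_{t\to\infty}\IP(\eta(t)\ge m)\le\rho(v)^m . \]
If $0\le v<w$, Fatou's lemma gives $\liminf_t\IP(\eta'(t)\ge m)\ge\rho(v)^m$ for every $s$. When $\kappa\ge1$, particle $\kappa+1$ is strictly faster than particle $\kappa$, so $\eta_\kappa(t)\to\infty$, a.s. With probability tending to $1$ as $s\to\infty$, queue $\kappa$ is never empty after time $s$, and then $\eta$ and $\eta'$ agree in all other coordinates. Hence
\[ \liminf_{t\to\infty}\IP(\eta(t)\ge m)\ge\rho(v)^m . \]
Now let $v\to w$. When $w=0$ or $w=1/\bbar$, the missing bound is supplied by Theorem~\ref{thm:clouds}(ii). This proves~(b).

\emph{(b) implies (a), and the last assertion.} By Theorems~\ref{thm:clouds} and~\ref{thm:strong} and uniform integrability, $X_k(t)=\IE X_k(t)+o(t)$, a.s., for every $k$. Suppose that $\eta(t)$ has a limit law, under which queue $k$ is non-empty with probability $\rho_k$. Taking expectations in~\eqref{eq:martingale}, we find that $X_k(t)/t\to b_k\rho_k-a_k\rho_{k-1}$, a.s. In particular, (b) implies~(a).

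Under either hypothesis of the last assertion, then, the particles a.s.\ have constant speeds $u_k$. The loads $\rho[u]$ are busy fractions, so they lie in $[0,1]$. Clearly $u_k\le u_{k+1}$, and if the inequality is strict then $\eta_k(t)\to\infty$, so that $\rho_k[u]=1$. Thus~\eqref{eq:traffic} holds for all $k$, and Lemma~\ref{lem:traffic}(iii) gives $u_k=v_k^+\wedge w$ with $w=\sup_ku_k$. Finally, $v_k^+\wedge0\le u_k\le v_k^+$ shows that $w\in[0,1/\bbar]$.
\end{proof}

\end{document}
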